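# Model Selection and Transfer for Survival Prediction without a Censoring Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A borrowed survival model can help or harm a new cohort, so it must be compared with its alternatives on censored outcomes. Existing guarantees for that comparison require either an accurate model of censoring or accurate hazard rates, which step-function predictions do not have. We remove both requirements. Given any $L$ predictions and $n$ validation patients, a tuning-free rule selects a prediction whose error is at most an absolute constant times the smallest error in the library, plus a term of the optimal order $\{(\log L)/n\}^{1/2}$. Error is the root mean square, over patients, of the largest discrepancy in survival probability during follow-up. We assume only that censoring is independent of the event time given the covariates. The rule compares predictions in pairs. We prove that minimizing a fixed validation loss cannot achieve the same result, and that no procedure of any kind achieves it for the Brier score. As consequences, transfer attains the rate of the best available historical or target-only learner, and calibrated transfer has an oracle inequality without proportional hazards. The result extends to stacking and to competing risks.

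## 1. Introduction

An analyst with a small cohort usually has several survival predictions at hand: a historical model, recalibrations of it, and models fitted to the cohort alone. Wang et al. (2026) show that a recalibrated historical Cox score can either improve or degrade prediction, and they choose among corrections by validation. Their guarantee for that choice has the rate of the worst candidate and requires every candidate to be consistent. Their validation criterion uses Kaplan–Meier censoring weights, which, as they note, are not justified when censoring depends on covariates. The underlying question arises throughout survival analysis. Can the best of several predictions be recognized without first learning how patients are censored?

The weighted Brier score needs the conditional censoring distribution (Graf et al., 1999; Gerds and Schumacher, 2006), as does the cross-validation theory of Keleş et al. (2004). Estimating that distribution is a survival problem of the same kind, so Han et al. (2021) and Westling et al. (2024) learn the two distributions together. The closest guarantee is the oracle inequality of Munch and Gerds (2024). It concerns a pair of event and censoring models, and is informative when the library contains a good member of each. Likelihood and least squares criteria for hazards avoid censoring weights (Comte et al., 2011; Dawid and Musio, 2014; Sart, 2021; Rindt et al., 2022), but they measure error in hazard rates. Breslow, Kaplan–Meier, and forest predictions are step functions, and they have zero likelihood at a new continuous event time however accurate they are. To our knowledge, no oracle inequality has been available for arbitrary survival curves under arbitrary covariate-dependent censoring.

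Our main finding is that such an inequality holds with absolute constants. First, we construct a bounded comparison of two predictions whose mean favors a sufficiently more accurate one under every censoring law, and we derive a selector with the optimal remainder. Second, we show that the form of this result is forced. Every loss that remains strictly proper under unknown censoring prefers some wrong curve to curves arbitrarily close to the truth, and selection for Brier score accuracy is impossible. Third, we replace the worst candidate by the best in the guarantee of Wang et al. (2026), and we remove proportional hazards from calibrated transfer. Fourth, we treat convex combinations and competing risks.

Selection by robust pairwise tests is classical (Devroye and Lugosi, 2001; Birgé, 2006). Our passage from an antisymmetric comparison to a selector follows $\rho$-estimation (Baraud et al., 2017; Baraud and Birgé, 2018), and our residual uses the imputation of Efron (1967). The new ingredient is a choice of time intervals on which the evidence has the correct sign wherever censoring occurs.

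## 2. Model and estimands

### 2.1 Validation data and candidate predictions

A target record is $O=(X,U,\Delta)$, where $U=\min(T,C)$ and $\Delta=\mathbf 1(T\le C)$. The event time $T$ takes values in $[0,\infty]$. The censoring time $C$ includes administrative censoring at a horizon $\tau$, so $0\le C\le\tau$. The covariate $X$ lies in any measurable space and may include treatment. We use one condition.

**S1.** The $n$ validation records are independent and identically distributed, and $T\perp C\mid X$.

The estimand is $S_0(t\mid x)=\Pr(T>t\mid X=x)$. A *prediction* is a jointly measurable function $S(t\mid x)\in[0,1]$ that is nonincreasing and right-continuous in $t\in[0,\tau]$, with the convention $S(0-\mid x)=1$. A *library* is a countable family of predictions $S_l$ with weights $\pi_l>0$ satisfying $\sum_l\pi_l\le1$. It may be built in any way from historical or training data independent of the validation records. We condition on those data unless stated otherwise.

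### 2.2 Prediction error over follow-up

Write $\|f\|_c=\sup_{0\le t\le c}|f(t)|$, and define
$$
d(S,S')^2=\mathbb E\,\|S(\cdot\mid X)-S'(\cdot\mid X)\|_C^2,\qquad
d_\tau(S,S')^2=\mathbb E\,\|S(\cdot\mid X)-S'(\cdot\mid X)\|_\tau^2 ,
$$
where $(X,C)$ belongs to a fresh patient. The pseudometric $d$ counts errors during the period in which that patient could be followed. It depends on the unknown censoring law, and our procedure never estimates it.

The distance $d_\tau$ is the error studied by Wang et al. (2026). Its square bounds the excess Brier score at every time. We always have $d\le d_\tau$, and
$$
d_\tau^2\le d^2/c_0\quad\text{if}\quad\Pr(C=\tau\mid X)\ge c_0>0. \tag{1}
$$
Below, $K$ denotes a positive constant that may change between displays. It is absolute unless stated otherwise.

## 3. Pairwise comparison and selection

### 3.1 Intervals of disagreement

Fix two predictions and one patient, and suppress the covariate. Put $D=S-S'$ and $M=(S+S')/2$. For each level $0<\lambda<\|D\|_\tau$, define
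$$
t_\lambda=\inf\{t:|D(t)|>\lambda\},\qquad \sigma_\lambda=\operatorname{sign}D(t_\lambda),
$$
$$
a_\lambda=\inf\{s\in[0,t_\lambda]:\sigma_\lambda D\ge\lambda/2\text{ on }[s,t_\lambda]\}.
$$
Thus $[a_\lambda,t_\lambda]$ is the final stretch over which the disagreement climbs from $\lambda/2$ to $\lambda$. It is determined by the two predictions and $X$, without reference to the outcome.

### 3.2 A residual for each interval

Among patients at risk at $a_\lambda$, the average curve $M$ predicts survival through the interval with probability $M(t_\lambda)/M(a_\lambda-)$. We compare this with the outcome, using $M$ to impute an outcome censored within the interval:
$$
\xi_\lambda=\{1-\Delta\mathbf 1(U\le t_\lambda)\}\frac{M(t_\lambda)}{M(U\wedge t_\lambda)},\qquad
r_\lambda=\mathbf 1(U\ge a_\lambda)\left\{\frac{M(t_\lambda)}{M(a_\lambda-)}-\xi_\lambda\right\}.
$$
All denominators are at least $M(t_\lambda)\ge\lambda/2$, and $|r_\lambda|\le1$. The comparison statistic is
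$$
\Gamma(S,S';O)=\int_0^{\|D\|_\tau}\sigma_\lambda r_\lambda\,d\lambda. \tag{2}
$$
Positive values are evidence against $S$ and in favor of $S'$.

### 3.3 Selection and computation

Let $\Gamma_n(l,m)$ be the validation average of $\Gamma(S_l,S_m;O_i)$, and put $\operatorname{pen}(l)=160\,n^{-1}\log(1/\pi_l)$. We select $\widehat S=S_{\hat l}$, where $\hat l$ minimizes
$$
\Upsilon(l)=\operatorname{pen}(l)+\sup_m\{\Gamma_n(l,m)-\operatorname{pen}(m)\}. \tag{3}
$$
A minimizer exists because $\Gamma$ is bounded and only finitely many penalties lie below any given level.

For a finite library with equal weights, the penalties cancel. The rule then minimizes $\max_m\Gamma_n(l,m)$ and has no tuning parameter. For step functions, the integrand in (2) changes only when $\lambda$ crosses a value of $|D|$ or $2|D|$, so the integral is a finite sum.

## 4. Theoretical properties

Proofs are in Appendices A to D.

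### 4.1 An oracle inequality under unknown censoring

**Proposition 4.1 (Pairwise comparison).** *Under S1, the statistic $\Gamma=\Gamma(S,S';O)$ is antisymmetric in $(S,S')$, satisfies $|\Gamma|\le1$, and obeys*
$$
\mathbb E\Gamma\le4\,d(S,S')\,d(S,S_0)-\tfrac18d(S,S')^2,\qquad \mathbb E\Gamma^2\le4\,d(S,S')^2 .
$$

The true curve therefore wins in expectation against every prediction that differs from it during follow-up, and so does any sufficiently good approximation to it. The variance shrinks with the disagreement, which produces a fast rate.

**Theorem 4.2 (Selection without a censoring model).** *Under S1, for every library and every $0<\alpha<1$, with probability at least $1-\alpha$,*
$$
d(\widehat S,S_0)\le\min_l\left[50\,d(S_l,S_0)+57\left\{\frac{\log(1/\pi_l)+\log(1/\alpha)}{n}\right\}^{1/2}\right]. \tag{4}
$$
*Moreover,*
$$
\mathbb E\,d(\widehat S,S_0)^2\le K\min_l\left\{d(S_l,S_0)^2+\frac{1+\log(1/\pi_l)}{n}\right\}. \tag{5}
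$$

The theorem requires no smoothness, no bound on hazards, and no lower bound on follow-up probabilities. Ties are allowed, and every candidate may be wrong. Taking the library to be an $\varepsilon$-net of a model, with $e^{\mathcal E(\varepsilon)}$ members, bounds the squared error by a multiple of the squared approximation error plus $\varepsilon^2+\{1+\mathcal E(\varepsilon)\}/n$. The complexity of the censoring mechanism does not enter.

**Proposition 4.3 (Sharpness).** *Let $X$ be uniform on $[0,1]$ and let $C=\tau$.*

*(a) For all $L\ge3$ and $n\ge1$, there are $L$ predictions such that every estimator has $\mathbb E\,d(\widehat S,S_0)^2\ge K^{-1}\min\{1,(\log L)/n\}$ when $S_0$ is some one of them.*

*(b) For every $A<3$, there are two predictions and $b>0$ with the following property. For every $n$ and every rule that selects one of them, some $S_0$ gives $d(\widehat S,S_0)\ge A\min_ld(S_l,S_0)+b$ with probability at least $1/3$.*

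The remainder in (5) thus has the optimal order, and a leading constant above one is unavoidable. Part (b) parallels the factor three in density selection (Bousquet et al., 2019).

### 4.2 Limits of validation by a loss function

Ordinary validation assigns each prediction a loss and minimizes its average. The next result shows why (2) must involve the competitor.

Take $\tau=1$ and no covariates. Let $\mathcal Q$ be the set of survival curves with hazard rate in $[1,3]$. Consider any real loss $\ell(S;U,\Delta)$ whose expectation is finite for all predicted and true curves in $\mathcal Q$ and all constant censoring times in $(0,1]$. Fix $0<\eta<1$, however small. For $0<c\le1$, let $G_c$ be the law under which $C=c$ with probability $\eta$ and $C=1$ otherwise. The loss is *strictly proper under* $G_c$ if, for every true curve in $\mathcal Q$, that curve uniquely minimizes the expected loss over $\mathcal Q$.

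**Theorem 4.4 (No loss is both proper and stable).** *Suppose $\ell$ is strictly proper under every $G_c$. Let $S_0(t)=e^{-2t}$ and $C=1$. Then there are $S'\in\mathcal Q\setminus\{S_0\}$, $b>0$, and $S^{(k)}\in\mathcal Q$ with $\|S^{(k)}-S_0\|_1\to0$ such that*
$$
\mathbb E\,\ell(S^{(k)};U,\Delta)\ge\mathbb E\,\ell(S';U,\Delta)+b\qquad\text{for every }k.
$$

Here $\|\cdot\|_1$ is the supremum over $[0,1]$, as in Section 2.2. Given the library $\{S^{(k)},S'\}$, the average loss selects $S'$ with probability tending to one as $n\to\infty$. It therefore violates (4) for any leading constant once $k$ is large. A loss that is not strictly proper fails more directly, because some wrong curve scores at least as well as the truth. The sensitivity of the likelihood to small perturbations of a survival curve is thus shared by every loss that is strictly proper under unknown censoring.

Theorem 4.4 concerns fixed losses. The next result applies to every procedure, including those that estimate censoring weights, and it explains the supremum over time in $d$.

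**Proposition 4.5 (No selection for the Brier score).** *Let $X$ be uniform on $[0,1]$ and fix $0<t_1<t_2<\tau$. Consider two predictions that equal one before $t_1$ and equal $1/2$ and $2/5$, respectively, from $t_1$ onward. Let $\mathcal P$ contain the laws satisfying S1 and $\Pr(C=\tau\mid X)\ge1/3$ under which one of them equals $S_0(t\mid x)$ for all $x$ and all $t\notin[t_1,t_2)$. For every $n$, every estimator $\widehat S$, and every probability measure $\nu$ on $[t_2,\tau]$,*
$$
\sup_{\mathcal P}\ \mathbb E\int\{\widehat S(t\mid X)-S_0(t\mid X)\}^2\,d\nu(t)\ge\frac1{400}.
$$

The better candidate has zero excess Brier score at every $t\ge t_2$, and its excess integrated over $[0,\tau]$ is at most $t_2-t_1$. Hence neither criterion admits an oracle inequality. Errors confined to an arbitrarily short period can conceal which prediction is right afterward.

### 4.3 Transfer without proportional hazards

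**Corollary 4.6 (No negative transfer in rate).** *Let $\widehat S_1,\ldots,\widehat S_L$, $L\ge2$, be any predictions fitted to historical and target training data, and give them equal weights. Under S1 and $\Pr(C=\tau\mid X)\ge c_0$, with expectations over all data,*
$$
\mathbb E\,d_\tau(\widehat S,S_0)^2\le\frac K{c_0}\left\{\min_l\mathbb E\,d_\tau(\widehat S_l,S_0)^2+\frac{\log L}n\right\}.
$$

Include a target-only learner and split the target cohort evenly. Borrowing then costs at most a constant factor and a parametric term relative to that learner on the training half, whatever the historical data are. For the calibrated fits of Wang et al. (2026, Corollary 4.3), inequality (4) replaces the maximum of their rates by the minimum. Candidates that violate their conditions may remain in the library.

Calibration itself can be performed by selection. Let $\mathcal G$ be a countable set of log-risk functions with weights $\pi_g$. It may depend on the historical data. On an independent training sample of $n$ target records, compute for each $g$ the Breslow prediction
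$$
\widehat S_g(t\mid x)=\exp\{-\widehat\Lambda_g(t)e^{g(x)}\},\qquad
\widehat\Lambda_g(t)=\sum_{i:U_i\le t}\frac{\Delta_i}{\sum_{j:U_j\ge U_i}e^{g(X_j)}}.
$$
Apply (3) to these predictions, and write $S_{g,\Lambda}=\exp(-\Lambda e^g)$.

**Theorem 4.7 (Calibrated transfer under misspecification).** *Assume S1, $|g|\le B$ for all $g\in\mathcal G$, and $\Pr(U=\tau)\ge c_0>0$. With expectation over both target samples,*
$$
\mathbb E\,d(\widehat S,S_0)^2\le K\inf_{g\in\mathcal G,\ \Lambda}\left\{d(S_{g,\Lambda},S_0)^2+\frac{1+\log(1/\pi_g)}n\right\}.
$$
*The infimum includes all finite continuous cumulative baselines with $\Lambda(0)=0$, and $K$ depends only on $B$ and $c_0$.*

Neither cohort needs to follow a Cox model, and no information matrix needs to be invertible. To recover the usual transfer setting, suppose the target does follow a Cox model with continuous baseline and log risk $f_0+h$. Let $\widehat f$ be a bounded historical score with $L_2$ error $\rho$ for $f_0$, modulo constants. Suppose $h$ lies in a bounded class with supremum-norm entropy $\mathcal E(\varepsilon)$. Adding $\widehat f$ to a net of that class gives squared error of order
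$$
\rho^2+\varepsilon^2+\{1+\mathcal E(\varepsilon)\}/n,
$$
because $|\partial S_{g,\Lambda}/\partial g|\le1$. Dividing the weights among several scores and drift classes adapts to the best combination.

### 4.4 Stacking and competing risks

**Corollary 4.8 (Convex combinations).** *Given $L\ge2$ predictions, write $S_w=\sum_lw_lS_l$ for $w$ in the probability simplex. Under S1, rule (3) applied to a library of such combinations satisfies*
$$
\mathbb E\,d(\widehat S,S_0)^2\le K\left[\min_wd(S_w,S_0)^2+\min\left\{\Big(\frac{\log L}n\Big)^{1/2},\ \frac{L\log(n+1)}n\right\}\right].
$$

Up to logarithms, these are the convex aggregation rates of uncensored regression (Tsybakov, 2003).

For competing risks, let each observed failure have a recorded type. A prediction is a pair $(S,F)$, where $F$ is the cumulative incidence of the type of interest. Both $F$ and $1-S-F$ are nondecreasing and right-continuous, and they vanish at $0-$. Define the squared distance between pairs as $d(S,S')^2+d(F,F')^2$.

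**Proposition 4.9 (Competing risks).** *If the records are independent and identically distributed, and failure time and type are jointly independent of $C$ given $X$, a rule of the form (3) satisfies (4) and (5) for pairs, with different absolute constants.*

## 5. Discussion

Conditionally independent censoring is enough to choose among survival predictions at the optimal rate. The predictions must be accurate throughout follow-up, and a criterion that compares them in pairs succeeds where every fixed loss fails. For transfer, this separates two tasks. Historical information can be used freely to build candidates, and the target data can choose among them without assuming that the cohorts are related.

The guarantee concerns rates. We have not determined the best leading constant between 3 and 50, and we report no numerical study. The rule is inexpensive for a small library, but the large libraries behind Theorem 4.7 and Corollary 4.8 need not be computationally practical. Delayed entry, censoring driven by internal time-varying covariates, and treatment intervals after selection are outside our results. For limits on intervals after borrowing, see Meng and Li (2026).

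## Supplementary Materials

## Appendix A. Proof of the oracle inequality

### A.1 Proof of Proposition 4.1

Exchanging $S$ and $S'$ reverses $\sigma_\lambda$ and leaves everything else unchanged, which proves antisymmetry. By right-continuity, the interval endpoints are determined by the curves at rational times and at $\tau$, so they are measurable.

Condition on $(X,C)$, and put $\delta=\|S-S'\|_C$ and $\varepsilon=\|S-S_0\|_C$. Fix $\lambda$ and drop it from the subscripts. Right-continuity gives the first two inequalities in
$$
\sigma D(t)\ge\lambda,\qquad \sigma D\ge\lambda/2\ \text{ on }[a,t],\qquad \sigma D(a-)\le\lambda/2. \tag{S1}
$$
The third follows from $D(0-)=0$ if $a=0$. If $a>0$, minimality of $a$ supplies points increasing to $a$ at which $\sigma D<\lambda/2$.

If $C<a$, then $r=0$. If $C\ge a$, then $\delta\ge|D(a)|\ge\lambda/2$. Only levels $\lambda\le2\delta$ can therefore contribute, and
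$$
|\Gamma|\le\min(1,2\delta). \tag{S2}
$$

Suppose $C\ge a$, and let $b=C\wedge t$. Then $\{U\ge a\}=\{T\ge a\}$ and $\xi=\mathbf 1(T>b)M(t)/M(b)$. Define the linear functional
$$
\mathcal L(f)=M(t)\left\{\frac{f(b)}{M(b)}-\frac{f(a-)}{M(a-)}\right\}.
$$
Conditional independence gives $\mathbb E(r\mid X,C)=-\mathcal L(S_0)$. Since $\mathcal L(M)=0$ and $M=S-D/2$,
$$
\mathbb E(r\mid X,C)=\mathcal L(S-S_0)-\tfrac12\mathcal L(D).
$$
We have $M(t)\le M(b)\le M(a-)$ and $a\le b\le C$, so $|\mathcal L(S-S_0)|\le2\varepsilon$. The same ordering and (S1) give
$$
\sigma\mathcal L(D)\ge\frac{M(t)}{M(b)}\left\{\sigma D(b)-\frac\lambda2\right\}\ge0 .
$$
This holds wherever censoring falls in the interval. If $\lambda<\delta$, then $t\le C$, so $b=t$ and $\sigma\mathcal L(D)\ge\lambda/2$. Integration over the levels yields
$$
\mathbb E(\Gamma\mid X,C)\le2\varepsilon\cdot2\delta-\frac12\int_0^\delta\frac\lambda2\,d\lambda=4\delta\varepsilon-\frac{\delta^2}8. \tag{S3}
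$$
Take expectations and apply the Cauchy–Schwarz inequality. The second moment bound follows from (S2). $\square$

### A.2 Proof of Theorem 4.2

Fix $l$, and write $\varepsilon=d(S_l,S_0)$ and $d_m=d(S_l,S_m)$. Let $s=1/160$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ and Proposition 4.1 give
$$
\log\mathbb E e^{s\Gamma(S_l,S_m;O)}\le s\left(4d_m\varepsilon-\frac{d_m^2}8+4sd_m^2\right)=s\left(4d_m\varepsilon-\frac{d_m^2}{10}\right).
$$
Put $z=160\,n^{-1}\log(1/\alpha)$. By Markov's inequality and a union bound with weights $\pi_m$, with probability at least $1-\alpha$,
$$
\Gamma_n(l,m)\le4d_m\varepsilon-d_m^2/10+\operatorname{pen}(m)+z\qquad\text{for all }m. \tag{S4}
$$
Since $4y\varepsilon-y^2/10\le40\varepsilon^2$ for all $y$, this implies $\Upsilon(l)\le40\varepsilon^2+\operatorname{pen}(l)+z$.

Write $\hat d=d_{\hat l}$. Antisymmetry and (S4) at $m=\hat l$ give
$$
\Upsilon(\hat l)\ge\operatorname{pen}(\hat l)-\Gamma_n(l,\hat l)-\operatorname{pen}(l)\ge\hat d^2/10-4\hat d\varepsilon-\operatorname{pen}(l)-z.
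$$
Because $\Upsilon(\hat l)\le\Upsilon(l)$, we obtain
$$
(\hat d-20\varepsilon)^2\le800\varepsilon^2+20\{\operatorname{pen}(l)+z\}.
$$
Now use $d(\widehat S,S_0)\le\hat d+\varepsilon$, together with $21+\sqrt{800}<50$ and $\sqrt{3200}<57$. Choosing $l$ to minimize the right side of (4), which does not depend on the validation records, proves (4). For fixed $l$, squaring the bound and integrating its exponential tail proves (5). $\square$

## Appendix B. Proofs of the impossibility results

### B.1 Proof of Theorem 4.4

For $S,Q\in\mathcal Q$, let $R_c(S,Q)$ be the expected loss of $S$ when the true curve is $Q$ and $C=c$. It is affine in $Q$ and depends on $Q$ only through its restriction to $[0,c]$. Put $H_c(Q)=R_c(Q,Q)$ and $H_0=0$. The set $\mathcal Q$ is convex, because the hazard of a mixture is a weighted average of the component hazards. Write $S_u=(1-u)S+uQ$.

*Step 1: derivatives along segments.* We use the standard concavity argument for proper losses (Gneiting and Raftery, 2007). Let $R=(1-\eta)R_1+\eta R_c$, and define
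$$
\varphi(u)=R(S_u,S_u),\qquad m(u)=R(S_u,Q)-R(S_u,S).
$$
By propriety, the affine function $v\mapsto R(S_u,S_v)$, whose slope is $m(u)$, dominates $\varphi$ and touches it at $u$. Hence, for $0\le u<v\le1$,
$$
m(v)\le\frac{\varphi(v)-\varphi(u)}{v-u}\le m(u).
$$
Thus $m$ is monotone and bounded, $\varphi$ is concave and Lipschitz, and $\varphi'=m$ almost everywhere. This applies in particular to $R=R_1$. By subtraction, for every $c$, the function $u\mapsto H_c(S_u)$ is Lipschitz, has a finite right derivative at zero, and satisfies
$$
\frac d{du}H_c(S_u)=R_c(S_u,Q)-R_c(S_u,S)\quad\text{almost everywhere}. \tag{S5}
$$

*Step 2: the expected loss at the truth is local in the hazard.* If $S=Q$ on $[0,c]$, then (S5) vanishes. Thus $H_c(S)$ depends only on the restriction of $S$ to $[0,c]$.

Next take $0<c<c'$ and put $J=H_{c'}-H_c$. Suppose $S$ and $Q$ have the same hazard after $c$. All the curves $S_v$ then give the same conditional law of $T$ on $\{T>c\}$. Censoring at $c$ and at $c'$ produce different records only on that event, so
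$$
R_{c'}(S_u,S_v)-R_c(S_u,S_v)=S_v(c)\,\psi(u)
$$
for a function $\psi$ that does not depend on $v$. It follows that $J(S_u)=S_u(c)\psi(u)$. By (S5), its derivative is $\{Q(c)-S(c)\}\psi(u)$ almost everywhere. The Lipschitz function $J(S_u)/S_u(c)$ therefore has derivative zero almost everywhere and is constant.

Consequently $J(S)/S(c)$ is unaffected by changes in the hazard before $c$. It is also unaffected by changes after $c'$. For any partition $0=c_0<\cdots<c_N=1$, we obtain
$$
H_1(S)=\sum_{j=1}^NS(c_{j-1})\,\kappa_j(V_jS), \tag{S6}
$$
where $V_jS$ is the restriction of $S/S(c_{j-1})$ to the $j$th interval and $\kappa_j$ is some functional. The first term follows directly from the first paragraph of this step.

*Step 3: an additive divergence.* Now fix $Q=S_0$, and define
$$
\mathcal B(S)=H_1(S)+\frac d{du}H_1(S_u)\Big|_{u=0+}-H_1(Q).
$$
Step 1 gives
$$
0\le\mathcal B(S)\le R_1(S,Q)-R_1(Q,Q). \tag{S7}
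$$
Also $\mathcal B(S)>0$ for $S\ne Q$. Otherwise the concave function $H_1(S_u)$ would be affine and would coincide with its supporting line at $u=1/2$. This would give $R_1(S_{1/2},Q)=R_1(Q,Q)$, contrary to strict propriety.

We have $V_jS_u=(1-v)V_jS+vV_jQ$ with $v=uQ(c_{j-1})/S_u(c_{j-1})$. Put $k_j(v)=\kappa_j\{(1-v)V_jS+vV_jQ\}$. Its right derivative at zero exists by Step 1. Differentiating (S6) gives
$$
\mathcal B(S)=\sum_j\mathcal B_j(S),\qquad \mathcal B_j(S)=Q(c_{j-1})\{k_j(0)+k_j'(0+)-k_j(1)\}.
$$
The term $\mathcal B_j(S)$ depends on $S$ only through its hazard on interval $j$, and it vanishes when that hazard equals the hazard of $Q$. Applying (S7) to a curve whose hazard differs from that of $Q$ only on interval $j$ shows that $\mathcal B_j\ge0$.

*Step 4: alternating hazards.* Take $S(t)=e^{-t}$, and divide $[0,1]$ into $2k$ equal intervals. Let $S^{\rm odd}$ have hazard 1 on the odd intervals and 3 on the even intervals. Define $S^{\rm even}$ by reversing these values. Both curves are uniformly within $1/(2k)$ of $Q$. By Step 3,
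$$
\mathcal B(S^{\rm odd})+\mathcal B(S^{\rm even})\ge\sum_{j\ \rm odd}\mathcal B_j(S)+\sum_{j\ \rm even}\mathcal B_j(S)=\mathcal B(S)>0.
$$
By (S7), one of them, which we call $S^{(k)}$, has excess expected loss at least $\mathcal B(S)/2$. This bound does not depend on $k$.

Finally, Step 1 with $R=R_1$ gives $R_1(S_u,Q)=\varphi(u)+(1-u)m(u)\to R_1(Q,Q)$ as $u\uparrow1$. Choose $u<1$ for which $S'=S_u$ has excess expected loss below $b=\mathcal B(S)/4$. $\square$

### B.2 Hidden patient types and proof of Proposition 4.5

We use a device related to the arguments of Robins and Ritov (1997). Suppose each of finitely many patient types specifies independent event and censoring times. Divide $[0,1]$ into $N$ equal cells, and assign independent random types to the cells. Every realized assignment defines a law satisfying S1.

When the $n$ covariates fall in distinct cells, their types are independent. The sample law averaged over assignments is therefore within $n^2/N$ in total variation of an independent sample in which $(U,\Delta)$ has the type-averaged law and is independent of $X$.

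For Proposition 4.5, consider the following two populations. All remaining event probability is at infinity.

| Population | Type probability | $\Pr(T=t_1)$ | $\Pr(T=t_2)$ | $\Pr(C=t_1)$ | $\Pr(C=\tau)$ |
|---|---|---|---|---|---|
| First | 1 | 1/4 | 1/4 | 1/2 | 1/2 |
| Second | 5/12 | 3/5 | 0 | 0 | 1 |
| Second | 7/12 | 0 | 3/5 | 9/14 | 5/14 |

From $t_2$ onward, every patient has survival probability $1/2$ in the first population and $2/5$ in the second. Every type assignment thus gives a law in $\mathcal P$.

In both populations, the records $(t_1,1)$, $(t_1,0)$, $(t_2,1)$, and $(\tau,0)$ have type-averaged probabilities $1/4$, $3/8$, $1/8$, and $1/4$. We may clip $\widehat S$ to $[0,1]$. Since $(y-1/2)^2+(y-2/5)^2\ge1/200$ for every $y$, the supremum of the risk is at least $1/400-n^2/N$. Let $N\to\infty$. $\square$

### B.3 Proof of Proposition 4.3

For (a), use $N=\lceil8\log_2L\rceil$ equal cells. The Varshamov–Gilbert bound supplies $L$ words $\omega\in\{0,1\}^N$, including zero, at mutual Hamming distance at least $N/8$ (Tsybakov, 2009, Lemma 2.9). On cell $j$, let $T=\tau/2$ with probability $1/2+\varepsilon\omega_j$, and let $T=\infty$ otherwise.

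The squared distances between these curves are at least $\varepsilon^2/8$. Each sample law has Kullback–Leibler divergence at most $4n\varepsilon^2$ from the law for the zero word. Choose $\varepsilon^2=\min\{1/16,\log(L-1)/(40n)\}$, so that this divergence is at most $\log(L-1)/10$. The multiple-hypothesis lower bound (Tsybakov, 2009, Theorem 2.5) then gives an error of at least half the separation with probability bounded away from zero.

For (b), choose $k\ge2$ with $A(k+1)/(k-1)<3$, and put $\varepsilon=1/\{4(k+1)\}$ and $\beta_j=1-j/(k+1)$. We use step curves with jumps at $k$ fixed times $t_1<\cdots<t_k$ in $(0,\tau)$. The candidates are $S_\pm(t_j)=\beta_j\pm\varepsilon$. In population $\pm$, the type $i$ is uniform on $\{1,\ldots,k\}$ and has curve
$$
S_0(t_j)=\beta_j\pm2\varepsilon\left\{\mathbf 1(j=i)-\frac{\mathbf 1(j\ne i)}{k-1}\right\}.
$$
These are survival curves, because successive values of $\beta_j$ differ by $4\varepsilon$.

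Both populations have type-averaged curve $\beta_j$. For every assignment in population $\pm$, the distance to $S_\pm$ is $\varepsilon(k+1)/(k-1)$, and the distance to $S_\mp$ is $3\varepsilon$. By Appendix B.2, any rule chooses the worse candidate with probability at least $1/2-n^2/N$ under some assignment. Take $N\ge6n^2$ and $b=\varepsilon\{3-A(k+1)/(k-1)\}$. $\square$

## Appendix C. Proofs for transfer and stacking

Corollary 4.6 follows by applying (5) conditionally on the fitted predictions, using $d\le d_\tau$ and (1), and taking expectations. The other two results use the following lemma.

**Lemma C.1.** *If $V_1,\ldots,V_k$ are independent and identically distributed nondecreasing right-continuous functions from $[0,\tau]$ to $[0,1]$, then $\mathbb E\|k^{-1}\sum_iV_i-\mathbb EV_1\|_\tau^2\le1/k$.*

*Proof.* Given the functions, draw independent $Z_i\in[0,\tau]\cup\{\infty\}$ with $\Pr(Z_i\le t\mid V_i)=V_i(t)$. Their empirical distribution function has conditional mean $k^{-1}\sum_iV_i$. By Massart (1990), its squared supremum distance from $\mathbb EV_1$ exceeds $y$ with probability at most $2e^{-2ky}$. Integrate in $y$ and apply Jensen's inequality. $\square$

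### C.1 Proof of Theorem 4.7

Fix $(g,\Lambda)$ and put $\varepsilon=d(S_{g,\Lambda},S_0)$. By (5), it suffices to prove
$$
\mathbb E\,d(\widehat S_g,S_0)^2\le K(\varepsilon^2+1/n).
$$
This is immediate if $\varepsilon>c_0/2$, because $d\le1$. Otherwise,
$$
c_0\le\mathbb E\{\mathbf 1(C=\tau)S_0(\tau-\mid X)\}\le\exp\{-\Lambda(\tau)e^{-B}\}+\varepsilon,
$$
so $\Lambda(\tau)\le e^B\log(2/c_0)$.

On the training sample, define
$$
s_n(t)=\frac1n\sum_i\mathbf 1(U_i\ge t)e^{g(X_i)},\qquad
W_n(t)=\frac1n\sum_i\left\{\Delta_i\mathbf 1(U_i\le t)-e^{g(X_i)}\Lambda(t\wedge U_i)\right\}.
$$
Given $(X,C)$, a summand of $W_n(t)$ has mean
$$
1-S_0(t\wedge C)-\int_0^{t\wedge C}S_0(s-)\,e^g\,d\Lambda(s).
$$
This expression vanishes when $S_0$ is replaced by $S_{g,\Lambda}$. Hence $\|\mathbb EW_n\|_\tau\le\{1+e^B\Lambda(\tau)\}\varepsilon$. Applying Lemma C.1 to the two bounded monotone parts of $W_n$ gives $\mathbb E\|W_n\|_\tau^2\le K(\varepsilon^2+1/n)$.

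By Chebyshev's inequality, $s_n(\tau)\ge c_0e^{-B}/2$ except on an event of probability at most $K/n$. Outside that event,
$$
\widehat\Lambda_g(t)-\Lambda(t)=\int_{[0,t]}\frac{dW_n}{s_n}.
$$
Since $1/s_n$ is nondecreasing, integration by parts bounds the absolute value of this integral by $2\|W_n\|_\tau/s_n(\tau)$. Finally, $|\widehat S_g-S_{g,\Lambda}|\le e^B\|\widehat\Lambda_g-\Lambda\|_\tau$, and the exceptional event contributes at most $K/n$. The triangle inequality completes the proof. $\square$

### C.2 Proof of Corollary 4.8

For each $k\ge1$, include all averages of $k$ candidates, with repetitions allowed. There are
$$
N_k=\binom{L+k-1}k\le\min\{L^k,(k+1)^L\}
$$
such averages. Give each the weight $\{k(k+1)N_k\}^{-1}$.

Following Maurey's sampling argument, draw $k$ indices independently from $w$. Lemma C.1, applied at each $x$, shows that some average has squared distance at most $1/k$ from $S_w$. Inequality (5) therefore gives a remainder of order
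$$
\frac1k+\frac{1+\log\{k(k+1)N_k\}}n.
$$
Take $k=n$ for the second rate. For the first, take $k=\lceil(n/\log L)^{1/2}\rceil$ when $\log L\le n$. When $\log L>n$, the first rate exceeds one and the bound is trivial. $\square$

## Appendix D. Proof of Proposition 4.9

Retain $D$, $M$, and $\Gamma$ for the all-cause curves. Put $D_F=F-F'$ and $\Phi=(F+F')/2$, and construct $(a,t,\sigma)$ at each level $\lambda$ from $D_F$ as in Section 3.1. For $s\le t$, including $s=a-$, define
$$
q(s)=\frac{\Phi(t)-\Phi(s)}{M(s)}\in[0,1],
$$
with $0/0=0$. Let $\xi^F$ equal one if a failure of the type of interest is observed by $t$, zero if another failure is observed by $t$, and $q(U\wedge t)$ otherwise. Set
$$
r^F=\mathbf 1(U\ge a)\{q(a-)-\xi^F\},\qquad \Gamma^F=\int_0^{\|D_F\|_\tau}\sigma r^F\,d\lambda.
$$

Condition on $(X,C)$. Write $\delta_S,\delta_F$ for the $\|\cdot\|_C$ distances between the two predictions, and $\varepsilon_S,\varepsilon_F$ for the distances from $(S,F)$ to the truth $(S_0,F_0)$. As in Appendix A.1, $\Gamma^F$ is antisymmetric, only levels with $a\le C$ contribute, and $|\Gamma^F|\le\min(1,2\delta_F)$.

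For $a\le C$ and $b=C\wedge t$, we have $\mathbb E(r^F\mid X,C)=-\mathcal L(S_0,F_0)$, where
$$
\mathcal L(f,h)=h(b)-h(a-)+q(b)f(b)-q(a-)f(a-).
$$
Direct substitution gives $\mathcal L(M,\Phi)=0$. Hence
$$
\mathbb E(r^F\mid X,C)=\mathcal L(S-S_0,F-F_0)-\tfrac12\mathcal L(D,D_F).
$$
The first term is at most $2(\varepsilon_S+\varepsilon_F)$ in absolute value. By (S1) for $D_F$,
$$
\sigma\mathcal L(D,D_F)\ge\sigma D_F(b)-\lambda/2-2\delta_S.
$$
Integrating over the levels as in (S3) gives
$$
\mathbb E(\Gamma^F\mid X,C)\le4\delta_F(\varepsilon_S+\varepsilon_F)-\delta_F^2/8+2\delta_F\delta_S.
$$

Now use $2\delta_F\delta_S\le\delta_F^2/16+16\delta_S^2$ and add 129 times (S3). The antisymmetric statistic $\Gamma^*=(\Gamma^F+129\Gamma)/130$ satisfies
$$
|\Gamma^*|\le\min(1,2\delta),\qquad \mathbb E(\Gamma^*\mid X,C)\le K\delta\varepsilon-\delta^2/K,
$$
where $\delta^2=\delta_S^2+\delta_F^2$ and $\varepsilon^2=\varepsilon_S^2+\varepsilon_F^2$. Appendix A.2 uses only antisymmetry and bounds of this form. It applies with a smaller absolute constant $s$ and the penalty $(sn)^{-1}\log(1/\pi_l)$. $\square$
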